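\documentclass[11pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\s}[1]{\mathscr{#1}}
\newcommand{\Oh}{\widehat{\mathscr{O}}}
\newcommand{\hsum}{\widehat{\bigoplus}}
\newcommand{\hot}{\widehat{\otimes}}
\newcommand{\ket}{\mathrm{k\acute{e}t}}
\newcommand{\proket}{\mathrm{prok\acute{e}t}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sen}{Sen}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dlog}{dlog}

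\begin{document}

\title{Geometric Sen theory via a resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main theorem of Rodr\'iguez Camargo's geometric Sen theory, for Banach coefficients of any rank and in the presence of a normal crossing divisor. The Sen module is obtained as the image of one explicit idempotent. The proof uses neither the Tate--Sen formalism nor the theory of locally analytic representations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be a prime and let $(C,C^+)$ be a perfectoid field over $\bb{Q}_p$ with all $p$-power roots of unity. Geometric Sen theory attaches a Higgs field to a pro-\'etale $\Oh$-module and uses it to compute cohomology. It was introduced by Pan for curves \cite{Pan} (see also \cite{Pilloni}) and established in general by Rodr\'iguez Camargo \cite{RC}. Our purpose is to give a simpler proof of the main theorem of \cite{RC}, with the same hypotheses and conclusions.

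Let $X$ be a smooth adic space of dimension $d$ over $(C,C^+)$, with the log structure of a reduced normal crossing divisor. We use the sites and sheaves of \cite{DLLZ}, and write
\[
\nu:X_{\proket}\to X_{\ket},\qquad \Omega^q=\Omega^q_X(\log)(-q),\qquad \s{T}=(\Omega^1)^{\vee}.
\]
Almost mathematics refers to the topologically nilpotent elements of $C$. The symbol $p^{\epsilon}$ stands for an element of $C$ of absolute value $|p|^{\epsilon}$.

\begin{definition}[{\cite[Definition 1.0.1]{RC}}]\label{DefRLA}
An $\Oh_X$-module $\s{F}$ on $X_{\proket}$ is \emph{relative locally analytic ON Banach} if, locally on $X_{\ket}$, it has a $p$-adically complete $\Oh^+_X$-lattice $\s{F}^0$ such that $\s{F}^0/p^{\epsilon}$ is almost isomorphic to $\bigoplus_I\s{O}_X^+/p^{\epsilon}$ for some $\epsilon>0$ and some set $I$.
\end{definition}

\begin{theo}[{\cite[Theorem 1.0.3]{RC}}; proved in \S\ref{ss:Global}]\label{TheoMain}
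Every relative locally analytic ON Banach sheaf $\s{F}$ carries an $\Oh_X$-linear map
\[
\theta_{\s{F}}:\s{F}\to\s{F}\otimes_{\s{O}_X}\Omega^1,\qquad \theta_{\s{F}}\wedge\theta_{\s{F}}=0,
\]
its geometric Sen operator, with the following properties.
\begin{enumerate}
\item It is functorial in $\s{F}$.
\item Let $\s{H}^q(\theta_{\s{F}},\s{F})$ be the cohomology sheaves of the Higgs complex $\s{F}\otimes\Omega^{\bullet}$. There are natural isomorphisms
\[
R^q\nu_*\s{F}\cong\nu_*\s{H}^q(\theta_{\s{F}},\s{F}).
\]
\item If $\theta_{\s{F}}=0$, then $\nu_*\s{F}$ is locally on $X_{\ket}$ an ON Banach $\s{O}_X$-module, and $\s{F}=\Oh_X\hot_{\s{O}_X}\nu_*\s{F}$. Conversely, if $\s{G}$ is locally an ON Banach $\s{O}_X$-module, the Sen operator of $\Oh_X\hot_{\s{O}_X}\s{G}$ is zero.
\item Suppose that $X$ is defined over a complete discretely valued subfield $K$ with perfect residue field. Then the formation of $\theta_{\s{F}}$ is Galois equivariant, and there is a natural splitting $R\nu_*\Oh_X\cong\bigoplus_{q=0}^d\Omega^q[-q]$.
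\item If $f:Y\to X$ is a morphism of log adic spaces of the above kind, then $\theta_{f^*\s{F}}$ is the composite of $f^*\theta_{\s{F}}$ with the pullback of log differentials.
\end{enumerate}
\end{theo}

The proof in \cite{RC} has three layers. It extends the Tate--Sen formalism of Berger--Colmez \cite{BC1} to infinite rank, checks the axioms for \'etale covers of products of tori and discs, and decompletes cocycles one variable at a time. It then computes cohomology by means of derived locally analytic vectors of solid representations. Finally it glues, using a vanishing theorem for higher locally analytic vectors on a product of two toric towers.

For vector bundles without log structure, Heuer \cite[Theorem 4.8]{Heuer} constructs $\theta_{\s{F}}$ from the local $p$-adic Simpson correspondence, and Heuer--Xu \cite{HX} treat $G$-bundles. The operator also has a conceptual explanation in terms of gerbes, see \cite{ALRS} and \cite[Remark 4.2.3]{Bhatt}. For Banach sheaves, \cite{ALRS} appeals to the decompletion theorem of \cite{RC}.

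Let us describe our argument when $X$ is a one dimensional torus. The sections of $\s{F}$ on the perfectoid torus have a basis $(v_i)$ that is nearly fixed by a generator $\gamma$ of the Galois group. So $\gamma$ is a perturbation of an operator that is diagonal in the basis $(T^{\alpha}v_i)$, and whose eigenvalues are roots of unity. Take $m$ large and $\lambda\in C$ with $|\zeta_{p^m}-1|<|\lambda|<|\zeta_{p^{m+1}}-1|$. Then $\lambda(\lambda+1-\gamma)^{-1}$ is close to an idempotent, and hence
\[
e=\lim_{k\to\infty}\Big(\frac{\lambda}{\lambda+1-\gamma}\Big)^{p^k}
\]
is an idempotent. Its image is the Sen module, with basis $(ev_i)$, and $\theta=\log\gamma$ on it. In dimension $d$ one takes the product of $d$ resolvents. This replaces the first layer. The other two are each replaced by a formula: a Higgs cocycle gives a group cocycle by integration over simplices, and a change of chart multiplies the basis by $\exp(-\theta(z))$ for an explicit period $z$.

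\begin{remark}
The idempotent $e$ is modelled on the Riesz projectors of \cite{Serre} and on Hida's ordinary projector; we do not know of an earlier use of it for decompletion. The other ingredients are adaptations of known ideas. The formula $\theta=\log\gamma$ is Sen's \cite{Sen}. The decomposition into characters and the exponential twist come from the $p$-adic Simpson correspondence \cite{Faltings,AGT}. The period $z$ and its approximation at finite level are used in \cite{BC2,Pan}, see also \cite[\S3.3]{RC}. Integration over simplices is the classical inverse of the van Est map, cf.\ \cite{Dupont}. No result of \cite{RC} is used, and the perfectoid input is listed in \S\ref{ss:Toric}. We also spell out two points in (2) that are implicit in \cite{RC}: the passage to cohomology sheaves, and the independence of the isomorphism from the chart. We do not reprove the further results of \cite{RC} on higher locally analytic vectors.
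\end{remark}

\subsection*{An overview of the paper}
Section \ref{s:Abstract} is linear algebra over Banach rings: we decomplete in \S\ref{ss:Decompletion} and compute group cohomology in \S\ref{ss:Cohomology}. In \S\ref{ss:Toric} we recall toric towers. We construct the Sen operator on a chart in \S\ref{ss:Local} and prove Theorem \ref{TheoMain} in \S\ref{ss:Global}. In \S\ref{ss:Torsors} we recall how the Sen operator of a torsor follows.

\section{Abstract Sen theory via a resolvent}\label{s:Abstract}

Fix a compatible system $(\zeta_{p^n})_n$ of primitive roots of unity and put $\zeta^{k/p^n}=\zeta_{p^n}^k$. Let $\gamma_1,\dots,\gamma_d$ be the resulting basis of $\Gamma=\bb{Z}_p(1)^d$. We write $\hsum$ for null families with the supremum norm, and ON for orthonormal.

Let $A$ be a Banach $C$-algebra. Let $A_\infty$ be a Banach $A$-algebra with an ON basis $(T^\alpha)$ indexed by $\alpha\in(\bb{Z}[1/p]\cap[0,1))^d$, with $T^0=1$. We assume that $\Gamma$ acts on $A_\infty$ by continuous $A$-algebra automorphisms, with $\gamma_jT^\alpha=\zeta^{\alpha_j}T^\alpha$. The subalgebra $A_n=A_\infty^{p^n\Gamma}$ is spanned by the $T^\alpha$ with $p^n\alpha\in\bb{Z}^d$. Throughout this section $V$ is a Banach $A_\infty$-module with a continuous semilinear action of $\Gamma$.

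\subsection{Decompletion}\label{ss:Decompletion}

\begin{theo}\label{TheoDecompletion}
Let $(v_i)_{i\in I}$ be an ON basis of $V$ such that $r:=\sup_{i,j}\|\gamma_jv_i-v_i\|<1$. Then there are an integer $m$ and an ON basis $(w_i)_{i\in I}$ such that:
\begin{enumerate}
\item $\sup_i\|w_i-v_i\|<1$;
\item $M=\hsum_iA_mw_i$ is stable under $\Gamma$;
\item for each $j$, the sequence $(\gamma_j^{p^k})_k$ tends to $1$ in the operator norm of $M$.
\end{enumerate}
\end{theo}

\begin{proof}
We work in the ring of $A$-linear endomorphisms of $V$ of norm $\le1$, and write $x\equiv y$ if $\|x-y\|<1$. If $x$ and $y$ commute, the binomial formula gives $\|x^p-y^p\|\le\max(|p|,\|x-y\|)\,\|x-y\|$. Hence
\begin{equation}\label{eqPowers}
xy=yx\ \text{ and }\ x\equiv y\quad\Longrightarrow\quad x^{p^k}-y^{p^k}\to0.
\end{equation}

The $T^\alpha v_i$ form an ON basis of $V$ over $A$. Let $\sigma_j$ be the diagonal operator with eigenvalues $\zeta^{\alpha_j}$, so that $\|\gamma_j-\sigma_j\|\le r$. Choose $m\geq1$ and $\lambda\in C$ with
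\[
r\le|\zeta_{p^m}-1|<|\lambda|<|\zeta_{p^{m+1}}-1|.
\]
Let $\pi$ be the coordinate projection onto $\hsum_iA_mv_i$; it is $A_m$-linear. For $\eta\in\mu_{p^\infty}$ we have
\[
\Big|\frac{\lambda}{\lambda+1-\eta}-1\Big|\le\frac{|\zeta_{p^m}-1|}{|\lambda|}\ \text{ if }\eta^{p^m}=1,
\qquad
\Big|\frac{\lambda}{\lambda+1-\eta}\Big|\le\frac{|\lambda|}{|\zeta_{p^{m+1}}-1|}\ \text{ otherwise}.
\]
Let $\xi\in\mu_{p^m}^d$. These bounds show that $\|(\lambda+1-\xi_j\sigma_j)^{-1}\|\le|\lambda|^{-1}$. As $r<|\lambda|$, the operator $\lambda+1-\xi_j\gamma_j$ is invertible too, and
\[
P_\xi:=\prod_{j=1}^d\frac{\lambda}{\lambda+1-\xi_j\gamma_j}\equiv\prod_{j=1}^d\frac{\lambda}{\lambda+1-\xi_j\sigma_j}\equiv\pi .
\]
Put $P=P_{(1,\dots,1)}$ and apply \eqref{eqPowers} to the pairs $(P,P^p)$, $(P,P^2)$ and $(P,P_\xi)$. We find that $e=\lim_kP^{p^k}$ exists, that it is idempotent, and that $e=\lim_kP_\xi^{p^k}$ for every $\xi$. Clearly $e\equiv\pi$, and $e$ commutes with $\Gamma$. If $T^\alpha\in A_m$, then $PT^\alpha=T^\alpha P_\xi$ with $\xi_j=\zeta^{\alpha_j}$. Therefore $e$ is $A_m$-linear.

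Set $w_i=ev_i$. Then (1) holds, and so $(w_i)$ is an ON basis of $V$ over $A_\infty$. The $A_m$-linear operator $u=e\pi+(1-e)(1-\pi)$ satisfies $u\equiv1$, $u\pi=eu$ and $uv_i=w_i$. It thus maps $\pi V$ isometrically onto $eV$, so $M=eV$, which proves (2). Finally $\gamma_je\equiv\sigma_j\pi\equiv\pi\equiv e$, and (3) is \eqref{eqPowers} for the pair $(\gamma_je,e)$.
\end{proof}

Once $A$ and $\Gamma$ are replaced by $A_k$ and $p^k\Gamma$ for large $k$, the basis $(w_i)$ is of the following kind.

\begin{definition}\label{DefAnalytic}
A basis $(w_i)$ of $V\cong\hsum_iA_\infty w_i$ is \emph{analytic} if $M=\hsum_iAw_i$ is stable under $\Gamma$ and $\|\gamma_j-1\|\le|p|^2$ on $M$ for all $j$. The same bound then holds for every $g\in\Gamma$, and we let $\theta(g)$ be the $A_\infty$-linear extension of $\log(g|_M)$ to $V$.
\end{definition}

The operators $\theta(g)$ are $\bb{Z}_p$-linear in $g$ and have norm $\le|p|^2$. They commute with each other and with $\Gamma$, and $g=\exp\theta(g)$ on $M$.

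\subsection{Group cohomology}\label{ss:Cohomology}

Let a $\bb{Z}_p$-module $\mathfrak{t}$ act on a $\bb{Q}_p$-Banach space $E$ by commuting bounded operators $\theta(y)$. We call $y\in\mathfrak{t}$ \emph{small} if $\|\theta(y)\|\le|p|^2$. The alternating forms on $\mathfrak{t}$ with values in $E$ form a complex, with differential
\[
(\theta\wedge\omega)(y_0,\dots,y_q)=\sum_k(-1)^k\theta(y_k)\,\omega(y_0,\dots,\widehat{y_k},\dots,y_q).
\]
Put $\varphi(x)=(\exp(x)-1)/x$. For small $y$ the operator $\varphi(\theta(y))$ is invertible. If $\omega$ is closed, Cartan's formula $\theta(y)\omega=\theta\wedge\iota_y\omega$ gives
\begin{equation}\label{eqCartan}
\exp(\theta(y))\,\omega-\omega=\theta\wedge\big(\varphi(\theta(y))\,\iota_y\omega\big).
\end{equation}
For a $q$-form $\omega$ and small $y_0,\dots,y_q$, let $I_\omega(y_0,\dots,y_q)$ be the termwise integral of the differential form $\exp(\theta(y))\,\omega$ over the affine simplex with these vertices. Explicitly, it is the convergent series
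\[
I_\omega(y_0,\dots,y_q)=\sum_{k\in\bb{N}^{q+1}}\frac{\theta(y_0)^{k_0}\cdots\theta(y_q)^{k_q}}{(k_0+\dots+k_q+q)!}\;\omega(y_1-y_0,\dots,y_q-y_0).
\]
Translation of the variable and Stokes' formula, which in each degree are polynomial identities over $\bb{Q}$, read
\begin{align}
I_{\exp(\theta(y))\omega}(y_0,\dots,y_q)&=I_\omega(y_0+y,\dots,y_q+y),\label{eqTranslate}\\
I_{\theta\wedge\omega}(y_0,\dots,y_{q+1})&=\sum_k(-1)^kI_\omega(y_0,\dots,\widehat{y_k},\dots,y_{q+1}).\label{eqStokes}
\end{align}
When $\mathfrak{t}=\Gamma$ we write $H^q(\theta,E)$ for the cohomology of the complex of forms.

\begin{prop}\label{PropCohomology}
Suppose that $V$ has an analytic basis.
\begin{enumerate}
\item $M$ is the set of $v\in V$ such that $p^{-k}(\gamma_j-1)^kv\to0$ for all $j$. So $M$ and $\theta$ are independent of the analytic basis, and are respected by continuous equivariant $A_\infty$-linear maps.
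\item $H^q(\theta,M)$ is the subspace of $H^q(\theta,V)$ fixed by $\gamma_1,\dots,\gamma_d$.
\item The map $\omega\mapsto I_\omega$ induces an isomorphism $H^q(\theta,M)\cong H^q(\Gamma,V)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $V=M\oplus N_1\oplus\dots\oplus N_d$, where $N_j$ is the completed sum of the $T^\alpha M$ for which $\alpha_j$ is the first nonzero entry of $\alpha$. The summands are stable under $\Gamma$ and $\theta$. On $T^\alpha M\subset N_j$ we have $\gamma_j-1=(\eta-1)+\eta(\gamma_j|_M-1)$, where $\eta=\zeta^{\alpha_j}$ satisfies $|\eta-1|\ge|p|$. Thus $\gamma_j-1$ has an inverse of norm $\le|p|^{-1}$ on $N_j$. This proves (1) and (2).

Recall that the continuous cohomology of $\Gamma$ is computed by the Koszul complex of the $\gamma_j-1$. The comparison map evaluates a homogeneous cochain on the standard triangulation of the cube spanned by $\gamma_J=(\gamma_j)_{j\in J}$, for each $J\subset\{1,\dots,d\}$. In particular the $N_j$ have no cohomology. By \eqref{eqTranslate} and \eqref{eqStokes}, $\omega\mapsto I_\omega$ is a map of complexes from $M$-valued forms to continuous homogeneous cochains. Its composite with the comparison map is integration over cubes,
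\[
\omega\longmapsto\Big(\prod_{j\in J}\varphi(\theta(\gamma_j))\cdot\omega(\gamma_J)\Big)_J,
\]
and this is an isomorphism of complexes. This proves (3).
\end{proof}

\section{Geometric Sen theory}

\subsection{Recollections on toric towers}\label{ss:Toric}

Fiber products are taken in fs log adic spaces. A map is \emph{standard \'etale} if it is a strict composite of rational embeddings and finite \'etale maps. It is \emph{pro-finite} if it is a limit of finite Kummer-\'etale maps with surjective transition maps.

A \emph{toric object} is an affinoid $U\in X_{\ket}$ with a standard \'etale map $(T_1,\dots,T_d)$ to a product of unit circles and unit discs, each disc having the log structure of its origin. Such objects cover $X$. Let $U[N]$ be the toric object with coordinates $T_j^{1/N}$. Put $U_n=U[p^n]$, $A=\s{O}(U)$ and $A_n=\s{O}(U_n)$. Then $U_\infty=\varprojlim U_n$ is a $\Gamma$-torsor over $U$. We always regard $\Gamma$ as a subgroup of $\s{T}(U)$ by
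\begin{equation}\label{eqGammaT}
g=(g_j)_j\longmapsto\sum_jg_j\,T_j\frac{\partial}{\partial T_j},\qquad\text{so that }\ \s{T}(U)=A\otimes_{\bb{Z}_p}\Gamma .
\end{equation}

A \emph{refinement} of $U$ is a standard \'etale map $U'\to U[N]$, with the induced chart. Refinements form a basis of $U_{\ket}$ by Abhyankar's lemma \cite[\S4.2]{DLLZ}. The group of $U'$ is $N\Gamma\subset\s{T}(U')$, and $U'\times_UU_\infty$ is a finite disjoint union of copies of $U'_\infty$.

We use the following foundational results.
\begin{itemize}
\item[(P1)] \cite[\S5.3, Theorem 5.4.3]{DLLZ}. Log affinoid perfectoid objects form a basis of $X_{\proket}$, and $\varprojlim_NU[N]$ is one of them. For such an object $V$, the map $\s{O}^+(V)/p^\epsilon\to R\Gamma(V,\s{O}^+/p^\epsilon)$ is an almost isomorphism. Every pro-finite $W\to V$ is log affinoid perfectoid and pro-finite \'etale over $V$.
\item[(P2)] Almost purity \cite[Theorem 7.9]{Sch12}. For a finite \'etale surjection of affinoid perfectoid spaces, the trace is almost surjective on power bounded elements.
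\item[(P3)] \cite[Lemma 4.5]{Sch13}, cf.\ \cite[\S6.1]{DLLZ}.\footnote{Ramification in the tower plays no role in this lemma. Let $R\subset R_\infty$ be the rings $A\subset A_\infty$ for the product of circles and discs. By \cite[Lemma 6.4, Theorem 7.9]{Sch12}, $A_\infty=A\hot_RR_\infty$ is perfectoid, and for $0<\delta<1$ the set $p^\delta A_\infty^\circ$ lies in a closed $R_\infty^\circ$-algebra topologically generated by finitely many elements of $A_\infty^\circ$. Modulo $p$ these come from some $A_n^\circ$, whence $p^\delta A_\infty^\circ\subset\hsum_\alpha A_n^\circ T^{\alpha/p^n}$.} The completion $A_\infty$ of $\varinjlim A_n$ for the spectral norm $|\cdot|$ is perfectoid and equals $\hsum_\alpha AT^\alpha$. Put $\|\sum a_\alpha T^\alpha\|=\max|a_\alpha|$. Given $\delta>0$, after replacing $U$ by some $U_n$ we have $|a|\le\|a\|\le|p|^{-\delta}|a|$ for all $a\in A_\infty$.
\end{itemize}
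By (P3), Section \ref{s:Abstract} applies to $(A_\infty,\|\cdot\|)$.

\begin{lem}\label{LemTower}
Let $V\to U_\infty$ be pro-finite.
\begin{enumerate}
\item The map $\s{O}^+(V)/p^\epsilon\to R\Gamma(V,\s{O}^+/p^\epsilon)$ is an almost isomorphism. In particular $\Oh(V)$ is the spectral completion of $\s{O}(V)$, and $\Oh(U_\infty)=A_\infty$.
\item If $W\to V$ is a countable tower of finite Kummer-\'etale surjections, the complex $0\to\Oh(V)\to\Oh(W)\to\Oh(W\times_VW)\to\cdots$ has a continuous $A$-linear contracting homotopy.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\widetilde V=\varprojlim_{p\nmid N}V\times_UU[N]$. The normalized traces $N^{-d}\Tr$ make $\s{O}^+(V)$, $R\Gamma(V,\s{O}^+/p^\epsilon)$ and $\Oh(V)$ direct summands of the same objects for $\widetilde V$, compatibly and functorially in $V$. So we may replace $V$ and $W$ by $\widetilde V$ and $\widetilde W$. Then (1) is (P1).

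For (2), write $W=\varprojlim W_n$ with $W_0=V$. By (P2) there is $a_n\in\Oh(W_{n+1})$ with trace $1$ in $\Oh(W_n)$ and $|a_n|\le|p|^{-1/2^n}$. The retractions $x\mapsto\Tr(a_nx)$ compose to a bounded $\Oh(V)$-linear retraction $\rho:\Oh(W)\to\Oh(V)$. The terms of the complex are the completed tensor powers of $\Oh(W)$ over $\Oh(V)$, and $\rho\otimes\id$ is a contracting homotopy.
\end{proof}

\subsection{The geometric Sen operator on a chart}\label{ss:Local}

\subsubsection{Construction}

Let $\s{F}$ be as in Definition \ref{DefRLA} and let $U$ be toric. A \emph{basis} of $\s{F}$ over $U_\infty$ is an isomorphism $(\hsum_I\Oh^+)[1/p]\cong\s{F}|_{U_\infty}$. It identifies $\s{F}(W)$ with $\hsum_I\Oh(W)$ for every qcqs $W\to U_\infty$. It also identifies $\s{F}(W\times S)$ with the continuous maps $S\to\s{F}(W)$, for $S$ profinite. Taking $S=\bb{N}\cup\{\infty\}$ shows that morphisms between sheaves with bases are automatically continuous on $\s{F}(W)$. Pullbacks $f^*\s{F}$ are understood to be completed, so that bases pull back to bases.

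We say that $U$ is \emph{adapted} to $\s{F}$ if $\s{F}$ has a basis over $U_\infty$ that is analytic in the sense of Definition \ref{DefAnalytic}.

\begin{prop}\label{PropAdapted}
The toric objects adapted to $\s{F}$ cover $X$.
\end{prop}

\begin{proof}
Start with a toric object $U$ on which $\s{F}^0$ and $\epsilon$ are given, and fix $0<\delta<\epsilon/2$. Let $V$ be $U_\infty$ or a log affinoid perfectoid object over it. By (P1) and Lemma \ref{LemTower}, $H^1(V,\s{F}^0/p^\epsilon)$ is almost zero. So the system $((\s{F}^0/p^{k\epsilon})(V))_k$ has almost surjective transition maps, and $\s{F}^0(V)/p^\epsilon\to(\s{F}^0/p^\epsilon)(V)$ is an almost isomorphism.

Multiplying the given almost isomorphism by a small power of $p$, we get a genuine map $\bigoplus_I\s{O}^+/p^\epsilon\to\s{F}^0/p^\epsilon$ over $U$ for which the images of the generators lift to sections $v_i\in\s{F}^0(U_\infty)$. They define maps
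\[
\hsum_I\Oh^+(V)\to\s{F}^0(V)
\]
between $p$-complete torsion free modules. If the exponent was small enough, the kernel and cokernel modulo $p^\epsilon$ are killed by $p^\delta$. Since $\delta<\epsilon$, successive approximation shows that the maps themselves are injective, with cokernel killed by $p^\delta$. Thus $(v_i)$ is a basis of $\s{F}$ over $U_\infty$. For $g\in\Gamma$, the coordinates of $gv_i-v_i\in p^\epsilon\s{F}^0(U_\infty)$ have spectral norm $\le|p|^{\epsilon-\delta}$.

Replace $U$ by $U_n$ as in (P3), which does not change $U_\infty$. Then $\|gv_i-v_i\|\le|p|^{\epsilon-2\delta}<1$. Theorem \ref{TheoDecompletion} now gives a basis that is analytic for $U_k$ when $k$ is large.
\end{proof}

Let $U$ be adapted, with analytic basis $(w_i)$. By \eqref{eqGammaT}, the operators $\theta(g)$ define an equivariant Higgs field on $\s{F}|_{U_\infty}$. It descends to
\[
\theta:\s{F}|_U\to\s{F}|_U\otimes\Omega^1 .
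\]
By Proposition \ref{PropCohomology} (1), it does not depend on the basis and is functorial in $\s{F}$. It extends the derivative of the action of $\Gamma$ on $M$, so it is the local operator of \cite[\S3.2]{RC}. The basis $(w_i)$ remains analytic on every refinement of $U$, and defines the same $\theta$ there.

\subsubsection{Cohomology}

Keep $U$ adapted. The sheaf $\s{M}=\hsum_i\s{O}_Uw_i$ on $U_{\ket}$ also carries the Higgs field $\theta$. We define two maps
\begin{equation}\label{eqAB}
R^q\nu_*\s{F}|_U\xleftarrow{\ a\ }\s{H}^q(\theta,\s{M})\xrightarrow{\ b\ }\nu_*\s{H}^q(\theta,\s{F})|_U .
\end{equation}
Let $\omega$ be a closed section of $\s{M}\otimes\Omega^q$ over an affinoid $U'\in U_{\ket}$. Then $I_\omega$ is a continuous cocycle of $\Gamma$ with values in $\s{F}(U'\times_UU_\infty)$, that is, a \v{C}ech cocycle. We let $a(\omega)$ be its class. The form $\omega$ also gives a section of $\s{H}^q(\theta,\s{F})$ over $U'\times_UU_\infty$. Its two pullbacks to $U'\times_UU_\infty\times\Gamma$ agree, by \eqref{eqCartan} for the tautological section $y$ of $\Gamma$. So it descends to a section $b(\omega)$ over $U'$. Both maps are functorial in $\s{F}$, and neither changes if $U$ is replaced by a refinement.

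By definition $\s{H}^q(\theta,\s{F})$ is the sheafification of the presheaf $Q(V)=H^q(\theta,\s{F}(V))$. The next lemma controls this sheafification.

\begin{lem}\label{LemSheafify}
Let $V\to U_\infty$ be pro-finite. Then $Q(V)\to\s{H}^q(\theta,\s{F})(V)$ is bijective locally on $U_{\ket}$. That is, each element of the kernel vanishes, and each element of the target lifts, on $V\times_UU'$ for all $U'$ in some cover of $U$ by refinements.
\end{lem}

\begin{proof}
First, $Q$ satisfies the sheaf axiom for every pro-finite covering $W\to V$. For a countable tower, apply the additive functor $E\mapsto H^q(\theta,M\hot_AE)$ to the contractible complex of Lemma \ref{LemTower} (2). The general case follows by a filtered colimit, since every section of $\s{F}$ on $W$ or $W\times_VW$ is defined on a countable subtower. The same holds after base change to a refinement.

Second, every covering of $V$ is refined by a pro-finite covering, locally on $U_{\ket}$. Indeed, by quasi-compactness we may take it of the form $W\to W_0\to V$, where $W\to W_0$ is a pro-finite covering and $W_0\to V$ is pulled back from a Kummer-\'etale covering of a finite level $V_0\to U$ of $V$. Locally on $U_{\ket}$, the space $V_0$ is a finite disjoint union of copies of $U$, and its covering has a section. We pull back $W$ along this section.

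These two facts give local injectivity. They also show that a section of $\s{H}^q(\theta,\s{F})$ on $V$ lifts, locally on $U_{\ket}$, to some $x\in Q(W)$ with $W\to V$ a pro-finite covering. By local injectivity for $W\times_VW$, the two pullbacks of $x$ agree after a further localization. Then $x$ descends to $Q(V)$.
\end{proof}

\begin{prop}\label{PropAB}
The maps $a$ and $b$ of \eqref{eqAB} are isomorphisms.
\end{prop}

\begin{proof}
The sheaf $\s{F}$ is acyclic on $U_\infty\times\Gamma^k$. This follows from Lemma \ref{LemTower} (1) by taking direct sums and passing to the limit, as (P1) and \cite[Lemma 3.18]{Sch13} allow. Hence $H^q(U,\s{F})=H^q(\Gamma,\s{F}(U_\infty))$. Proposition \ref{PropCohomology} (3), applied to all refinements of $U$, shows that $a$ is an isomorphism.

The map $b$ is injective by Lemma \ref{LemSheafify} and Proposition \ref{PropCohomology} (2). Let $s$ be a local section of its target. By the lemma we may assume, after refining $U$, that $s|_{U_\infty}$ comes from some $x\in Q(U_\infty)$. By the lemma again, the elements $(\gamma_j-1)x$ vanish on $U'\times_UU_\infty$ for refinements $U'\to U[N]$ covering $U$. Then $x|_{U'_\infty}$ is fixed by the generators $\gamma_j^N$ of the group of $U'$. It comes from $H^q(\theta,\s{M}(U'))$ by Proposition \ref{PropCohomology} (2).
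\end{proof}

\subsection{Globalization}\label{ss:Global}

\subsubsection{Change of chart}

Let $f:Y\to X$ be as in Theorem \ref{TheoMain} (5), and write $df:\s{T}_Y\to f^*\s{T}_X$ for its tangent map. Let $U'\to U$ be a map over $f$ between toric objects of $Y$ and $X$, with unrelated charts. We write $A'$, $\Gamma'$ and $S_k$ for the ring, the group and the coordinates of $U'$. After \'etale localization on $U'$ we have, in the log structure,
\[
f^*T_j=u_j\prod_kS_k^{n_{jk}}\qquad\text{with }u_j\in A'^{\times}.
\]
The $\Gamma'\times\Gamma$-torsor $W=U'_\infty\times_UU_\infty$ over $U'$ is then obtained from $U'_\infty$ by extracting $p$-power roots of the units $u_j$. So $B=\Oh(W)$ is perfectoid.

\begin{lem}\label{LemPeriod}
There is $z\in\s{T}(U)\otimes_AB$ such that
\begin{equation}\label{eqPeriod}
hz-z=g-df(g')\qquad\text{for all }h=(g',g)\in\Gamma'\times\Gamma .
\end{equation}
\end{lem}

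\begin{proof}
Let $\bb{B}_2=\bb{B}^+_{\mathrm{dR}}/t^2$. It is a square zero extension of $\Oh$ by $\Oh(1)$, in which $[\varepsilon]=1+\varepsilon$ for $\varepsilon\in\bb{Z}_p(1)\subset\Oh(1)$. As in \cite[\S3.1]{RC}, where the idea is credited to a referee, consider the connecting map
\[
\partial:A'\to H^1(\Gamma',A'_\infty(1))=\Hom(\Gamma',A'(1))=\Omega^1_{A'}(\log).
\]
The two equalities are Proposition \ref{PropCohomology} (3) and \eqref{eqGammaT}. The map $\partial$ is a derivation, and it kills $C$ because $\Gamma'$ fixes $\bb{B}_2(C)$. Its target is a finite module, so it factors through $\Omega^1_{A'}$ \cite[\S3.6]{FvdP}, which is free on the $dS_k$. The lift $[S_k^\flat]$ of $S_k$ shows that $\partial S_k=dS_k$. Hence $\partial=d$.

It follows that $u_j$ has a lift $\widetilde u_j\in\bb{B}_2(A'_\infty)$ with $g'\widetilde u_j=\widetilde u_j(1+\langle\dlog u_j,g'\rangle)$. On the other hand, in $\bb{B}_2(B)$ we have $h[u_j^\flat]=[u_j^\flat](1+g_j-\sum_kn_{jk}g'_k)$. Define $z_j\in B(1)$ by $[u_j^\flat]=\widetilde u_j(1+z_j)$. Then
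\[
hz_j-z_j=g_j-\langle f^*\dlog T_j,g'\rangle,
\]
and we take $z=\sum_jz_jT_j\,\partial/\partial T_j$.
\end{proof}

\begin{prop}\label{PropKey}
Suppose that $U$ is adapted to $\s{F}$. After replacing $U'$ by a refinement that covers it, the following hold.
\begin{enumerate}
\item $U'$ is adapted to $f^*\s{F}$, and its Higgs field is $\theta'(y)=\theta(df(y))$.
\item If $f=\id_X$, the maps $a',b'$ attached to $U'$ satisfy $b'a'^{-1}=ba^{-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
We apply \S\ref{ss:Cohomology} to $\mathfrak{t}=\s{T}(U)\otimes_AB$ acting on $E=(f^*\s{F})(W)=\hsum_iBw_i$. The small elements form an open subgroup of $\mathfrak{t}$ that contains $\Gamma$ and is stable under $\Gamma'\times\Gamma$. By Lemma \ref{LemTower} (1) there is an element $z_0$, defined on some finite level $U'_n\times_UU_n$, such that $z-z_0$ is small. This level is finite \'etale over $U'_n$. Replace $(U',U,z)$ by $(U'_n\times_UU_n,\,U_n,\,z-z_0)$. Then $W$ is unchanged, \eqref{eqPeriod} still holds, and $z$ is small. By \eqref{eqPeriod}, each $df(g')$ is small as well.

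(1) Put $\tau=\exp(-\theta(z))$ and $w_i'=\tau w_i$. For $h=(g',g)$ we have
\[
hw'_i=\exp(-\theta(hz))\exp(\theta(g))\,w_i=\exp\big(\theta(df(g'))\big)\,w'_i .
\]
So the $w'_i$ are fixed by $\Gamma$, and they form a basis of $f^*\s{F}$ over $U'_\infty$. The operator $\theta(df(g'))$ commutes with $\tau$, so it has the same matrix in the bases $(w'_i)$ and $(w_i)$. The entries of this matrix lie in $A'$ and have norm $\le|p|^2$. Thus $(w'_i)$ is analytic and $\theta'(g')=\theta(df(g'))$.

(2) Now $df$ is the identity, and $\tau:\s{M}|_{U'}\to\s{M}'$ is an isomorphism of Higgs modules. Let $\omega$ be a closed local section of $\s{M}\otimes\Omega^q$. By \eqref{eqCartan} on the covering $W$, we have $b'(\tau\omega)=b(\omega)$. It remains to show that $a'(\tau\omega)=a(\omega)$.

Let $\Gamma'\times\Gamma$ act on small elements by $h*y=hy+g$. Since $h\omega=\exp(\theta(g))\omega$, the function $I_\omega$ is equivariant for this action by \eqref{eqTranslate}. So by \eqref{eqStokes} each small $y$ gives a continuous cocycle
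\[
c_y(h_0,\dots,h_q)=I_\omega(h_0*y,\dots,h_q*y).
\]
Its class is independent of $y$, because $c_{y'}-c_y$ is the coboundary of the prism cochain
\[
\sum_{k=0}^{q-1}(-1)^kI_\omega(h_0*y,\dots,h_k*y,\,h_k*y',\dots,h_{q-1}*y').
\]
As $h*0=g$, the cocycle $c_0$ represents $a(\omega)$. As $h*(-z)=g'-z$, we have $c_{-z}(h_0,\dots,h_q)=I_{\tau\omega}(g'_0,\dots,g'_q)$, which represents $a'(\tau\omega)$.
\end{proof}

\subsubsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{TheoMain}]
Adapted objects cover $X$ by Proposition \ref{PropAdapted}. Given two of them, cover their fiber product by refinements of the second, and apply Proposition \ref{PropKey} to the projections to the first. On a fixed chart, $\theta$, $a$ and $b$ do not depend on the analytic basis. Hence the local Higgs fields agree on overlaps, and so do the isomorphisms $ba^{-1}$ of Proposition \ref{PropAB}. This defines $\theta_{\s{F}}$ and proves (1) and (2). Part (5) is Proposition \ref{PropKey} (1).

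If $\theta_{\s{F}}=0$, then $\Gamma$ fixes each analytic basis, which therefore descends to $U$. So $\s{F}|_U=\hsum_i\Oh w_i$. Since $A_\infty^\Gamma=A$ on every refinement, $\nu_*\s{F}|_U=\hsum_i\s{O}w_i$. Conversely, an ON basis of $\s{G}$ is an analytic basis of $\Oh\hot\s{G}$ fixed by $\Gamma$. This proves (3).

Neither \eqref{eqGammaT} nor the formula $\theta(g)=\log(g|_M)$ involves a choice of roots of unity. By transport of structure, $\theta_{s^*\s{F}}=s^*\theta_{\s{F}}$ for every continuous automorphism $s$ of $(C,C^+)$ over $K$. This is the equivariance in (4). In particular, by (1), $\theta_{\s{F}}$ commutes with any semilinear Galois action on $\s{F}$.

It remains to split $R\nu_*\Oh_X$. For a toric object $U$, \'etale over $X$ and defined over $K$, let $\s{L}_U$ be the $\s{T}\otimes\Oh$-torsor obtained from $U_\infty$ by pushout along \eqref{eqGammaT}. We claim that these torsors glue canonically. For this we may assume that $C$ is the completion of $K(\mu_{p^\infty})$, and pull back afterwards. Let $G=\Gal(K(\mu_{p^\infty})/K)$. For an \'etale map $U'\to U$ defined over $K$, isomorphisms $\s{L}_{U'}\cong\s{L}_U|_{U'}$ correspond to solutions $z$ of \eqref{eqPeriod}. Locally these exist by Lemma \ref{LemPeriod}, and they form a torsor under $\s{T}(U')$ with a continuous action of $G$. Tate proved that $H^0(G,C(1))=H^1(G,C(1))=0$ \cite[Proposition 8]{Tate}. By the open mapping theorem the same holds for $\s{T}(U')$, which is a completed sum of copies of $C(1)$. So there is exactly one $G$-equivariant isomorphism, and the claim follows.

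The glued torsor has a class in
\[
H^1(X_{\proket},\s{T}\otimes\Oh_X)=\Hom(\Omega^1[-1],R\nu_*\Oh_X).
\]
On a chart, the induced map on $H^1$ is the isomorphism $\Omega^1(U)=\Hom(\Gamma,A)\cong H^1(U,\Oh)$. As in \cite{DI}, antisymmetrization and cup product extend it to a map $\bigoplus_q\Omega^q[-q]\to R\nu_*\Oh_X$. This is a quasi-isomorphism, because $H^*(U,\Oh)=H^*(\Gamma,A)$ is the exterior algebra on $H^1$.
\end{proof}

\subsection{The Sen operator of a torsor}\label{ss:Torsors}

For completeness we deduce the version for torsors, following the argument of \cite[Theorem 3.3.4]{RC}. Let $G$ be a compact $p$-adic Lie group and $\widetilde X\to X$ a pro-Kummer-\'etale $G$-torsor. Write $V_{\ket}$ for the sheaf attached to a representation $V$ of $G$.

\begin{cor}
There is a unique $\Oh_X$-linear map $\Sen:\s{T}\otimes\Oh_X\to(\Lie G)_{\ket}\otimes\Oh_X$ such that, for every locally analytic Banach representation $V$, the operator $\theta(y)$ on $V_{\ket}\hot\Oh_X$ is the action of $\Sen(y)$. Its image is commutative, and it is compatible with morphisms of torsors.
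\end{cor}

\begin{proof}
For a small uniform open subgroup $G_0$, the orbit map is a bounded map $o:V\to\s{A}\hot V$, where $\s{A}$ is the algebra of analytic functions on $G_0$. So $\|g-1\|\to0$ on $V$ as $g\to1$, and Theorem \ref{TheoMain} applies to $V_{\ket}\hot\Oh_X$. Over $\widetilde X/G_0$ it also applies to the right regular representation $\s{A}$.

A tensor product of analytic bases is analytic, so $\theta$ obeys the Leibniz rule. By functoriality, $\theta(y)$ is then a continuous derivation of $\s{A}\hot\Oh$ over $\widetilde X$. Evaluating at $1$ gives a tangent vector $\Sen(y)\in\Lie G\otimes\Oh$. The map $o$ is equivariant for the trivial action on the second factor, so
\[
\theta(y)v=\big(\theta(y)\,o(v)\big)(1)=\Sen(y)\,v .
\]
This identity determines $\Sen$ as soon as $\Lie G$ acts faithfully on $V$, for instance when $V$ is induced from $\s{A}$. Hence $\Sen$ is independent of $G_0$ and descends to $X$. Its remaining properties follow from $\theta\wedge\theta=0$ and Theorem \ref{TheoMain} (5).
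\end{proof}

\end{document}
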